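\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2cm]{geometry}
\newcommand{\pd}{\partial}
\newcommand{\e}{\epsilon}

\title{Three-loop gauge-independent effective potential of scalar-tensor gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A gauge-independent effective potential of a self-interacting scalar field minimally coupled to gravity is evaluated through three loops at first post-Minkowskian order. Gravitons do not contribute at one and two loops. The three-loop contribution is obtained for an arbitrary potential in any dimension and is renormalized in closed form for the quartic model. The leading logarithms are summed to all loop orders. The term responsible for the strong field instability found earlier at one loop is shown to be a gauge artifact. The resummed potential has no instability up to the Landau pole precisely when the sextic coupling is at least $5\kappa^2\lambda/36$.
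\end{abstract}

\section{Introduction}

Scalar fields coupled to gravity are a basic ingredient of inflationary models~\cite{St,BS}. Such fields reach large values, where the shape of the potential is sensitive to radiative corrections~\cite{CW}. It is therefore important to know what virtual gravitons do to this shape.

Two lines of earlier work bear on the question. The first is the calculation of one-loop potentials~\cite{Smolin,Abe,AL}. Arbuzov, Latosh and Nikitenko~\cite{ALN} treated a massive field with quartic self-interaction at first post-Minkowskian order, that is, at first order in the Newton constant. They obtained a negative $\varphi^6\ln\varphi$ term and concluded that the potential always has an instability region. One-loop results of this kind are known to depend on the gauge and on the parametrization of the metric~\cite{OY}. This dependence has been addressed with the Vilkovisky--DeWitt action~\cite{BM} and with the unimodular gauge~\cite{PV,dB}.

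The second line goes beyond one loop. The two-loop Vilkovisky--DeWitt action was studied in~\cite{JPT}. The cosmological term that keeps spacetime flat is known at two loops~\cite{GM,GMs}. Leading logarithms in the pole mass of a scalar without self-interaction were recently found through three loops~\cite{MSVV}. For scalar theories without gravitons, the leading logarithms of the effective potential were summed in~\cite{KIT}. We know of no three-loop effective potential with virtual gravitons, and of no summation of its logarithms.

We consider the Euclidean action
\begin{align}\label{model}
\mathcal A=\int d^dx\,\sqrt{\det g}\left[-\frac{2}{\kappa^2}R+\frac12(\nabla\phi)^2+V(\phi)\right],\qquad \kappa^2=32\pi G_N ,
\end{align}
in a range of fields where $V''>0$. The potential is arbitrary until we come to renormalization. From there on we use the model of~\cite{ALN},
\begin{align}\label{quartic}
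V=\frac{m^2}{2}\phi^2+\frac{\lambda}{4!}\phi^4,\qquad m^2\ge0,\quad\lambda>0,
\end{align}
together with a coupling $g\phi^6/6!$ that is counted as being of order $\kappa^2$.

We improve on~\cite{ALN} in four respects. Firstly, our potential is independent of the gauge and of the parametrization of the metric. Secondly, we find its first non-vanishing graviton correction, which appears at three loops; see \eqref{bare} and \eqref{main}. Thirdly, we sum the leading logarithms to all loop orders; see \eqref{LL}. Finally, we replace the unconditional instability by a threshold for $g$; see \eqref{strong}.

Section~\ref{potential} derives these results and Section~\ref{discussion} discusses their scope. The diagrams are calculated in Appendix~\ref{diagrams}, and the integrals are collected in Appendix~\ref{integrals}.

\section{Effective potential}\label{potential}

We use dimensional regularization with $d=4-2\e$ and write $\int_k=\int d^dk/(2\pi)^d$. We put $g_{\mu\nu}=\delta_{\mu\nu}+\kappa h_{\mu\nu}$ and add the gauge-fixing term $\alpha^{-1}(\pd_\mu h_{\mu\nu}-\frac12\pd_\nu h)^2$. For $\alpha=1$ the graviton propagator is $P_{\mu\nu\rho\sigma}/k^2$, with
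\begin{align}
P_{\mu\nu\rho\sigma}=\frac12(\delta_{\mu\rho}\delta_{\nu\sigma}+\delta_{\mu\sigma}\delta_{\nu\rho})-\frac{\delta_{\mu\nu}\delta_{\rho\sigma}}{d-2}.
\end{align}

The conventional effective potential is built with the source term $\int d^dx\,J\phi$, which breaks general covariance. We instead couple a constant source covariantly, as is done with invariant operators in gauge theories~\cite{BFH}. Thus $V$ in \eqref{model} is replaced by
\begin{align}
U(\phi)=V(\phi)-J\phi-W .
\end{align}
For each $J$, the constant $W=W(J)$ is fixed by requiring that the vacuum energy of the flat state vanish. This is equivalent to the vanishing of the graviton tadpole~\cite{GM,EGM}, so flat spacetime solves the quantum field equations. We define
\begin{align}\label{definition}
V_{\rm eff}(\varphi)=W(J)+J\varphi,\qquad \varphi=-\frac{dW}{dJ}.
\end{align}
At $\kappa=0$ this is the usual effective potential, which we call $V_0$. At a stationary point $J=0$, and $V_{\rm eff}$ is the vacuum energy of the original model. The action is covariant and the background is on shell for every $J$, so gauge independence is the standard consequence of the Nielsen identity~\cite{Nielsen}. We verify it directly at the order needed here.

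Write $V_{\rm eff}=V_0+V_1+\mathcal O(\kappa^4)$. A diagram of order $\kappa^2$ with matter lines contains one graviton line. If this line closes on a single vertex, the integral is scaleless and vanishes. Pure graviton and ghost loops vanish for the same reason. Only the linear coupling $-\frac\kappa2h_{\mu\nu}T_{\mu\nu}$ remains, where $T_{\mu\nu}=\pd_\mu\phi\,\pd_\nu\phi-\delta_{\mu\nu}[\frac12(\pd\phi)^2+U]$. A first-order change of $W$ at fixed $J$ equals the change of its Legendre transform at fixed $\varphi$. Hence
\begin{align}\label{master}
V_1(\varphi)=-\frac{\kappa^2}{8}\int_k\frac{P_{\mu\nu\rho\sigma}}{k^2}\,\langle T_{\mu\nu}T_{\rho\sigma}\rangle(k).
\end{align}
Here the connected correlator is taken in the flat theory at $J=V_0'(\varphi)$, so that $\chi=\phi-\varphi$ has zero mean.

A change of gauge adds to the propagator terms that are homogeneous in $k$ and contain a factor $k_\mu$. Since $T_{\mu\nu}$ is conserved, $k_\mu\langle T_{\mu\nu}T_{\rho\sigma}\rangle$ is a contact term, polynomial in $k$. The change of \eqref{master} is therefore a scaleless integral. A nonlinear reparametrization of $h_{\mu\nu}$ changes only the vertices with two or more gravitons, which do not enter. Thus $V_1$ is independent of both choices, to all orders in the scalar self-interaction.

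Let us expand \eqref{master} in loops. We denote
\begin{align}
M^2=V''(\varphi),\qquad V_3=V'''(\varphi),\qquad V_4=V''''(\varphi),\qquad L=\ln(M^2/\mu^2).
\end{align}
The part of $T_{\mu\nu}$ linear in $\chi$ is $-\delta_{\mu\nu}U'(\varphi)\chi$. In four dimensions the trace $h$ has the propagator $(2\alpha-6)/k^2$, so the one-loop diagram is
\begin{align}\label{oneloop}
\frac{3-\alpha}{4}\,\kappa^2\,(V'-J)^2\int_k\frac{1}{k^2(k^2+M^2)} .
\end{align}
With $\alpha=1$ and with $J$ omitted, this is exactly the sum of the three series of~\cite{ALN}. Its logarithm, $-(3-\alpha)\kappa^2V'^2L/64\pi^2$, is the origin of the instability found there. It changes sign at $\alpha=3$ and so has no physical meaning. With the covariant source, $V'-J$ is itself a loop effect, and there is no one-loop correction.

For higher orders we need the following vacuum integrals, written at unit mass:
\begin{align}
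\begin{gathered}
A=\int_p\frac1{p^2+1},\qquad B(p)=\int_k\frac{1}{(k^2+1)((k+p)^2+1)},\qquad C(p)=\int_k\frac{1}{k^2((k+p)^2+1)},\\
I=\int_p\frac{B}{p^2}=-\frac{d-2}{2(d-3)}A^2,\qquad S=\int_p\frac{B}{p^2+1},\qquad E_4=\int_pB^2,\qquad E_3=\int_pBC,\\
G_0=\int_p\frac{B^2}{p^2},\qquad G_1=\int_p\frac{B^2}{p^2+1},\qquad G_2=\int_p\frac{BC}{p^2+1},\qquad G_3=\int_p\frac{BC}{(p^2+1)^2}.
\end{gathered}
\end{align}
We also need the tetrahedron $H$ with one massless and five massive lines.

The only two-loop diagram is a scalar loop with a graviton chord. Appendix~\ref{diagrams} gives
\begin{align}\label{twoloop}
-\frac{\kappa^2}{16}M^{2d-2}\left[\frac{4(d-3)}{d-2}\,I+2A^2\right]=0 .
\end{align}
This cancellation is already implicit in~\cite{GM}, where the two-loop cosmological term does not depend on the scalar mass. Terms of order $\kappa^4$ start at three loops. Consequently $V_{\rm eff}=V_0$ through two loops, for any potential and any $d$.

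The three-loop diagrams do not cancel. Their sum, derived in Appendix~\ref{diagrams}, is
\begin{align}\label{bare}
V_1^{\rm bare}=-\frac{\kappa^2}{8}\left[V_4M^{3d-6}X_4+V_3^2M^{3d-8}X_3\right],\qquad X_4=NQ_0,\quad X_3=N(Q_1-Q_0)+\Sigma,
\end{align}
where $N=1/[4(d-1)(d-2)]$ and
\begin{align}
Q_0&=4G_0-\frac{(d-2)(d+4)}{3}E_4-\frac{2d(d-2)^2}{3(d-3)}A^3,\label{Q0}\\
Q_1&=\frac{(d+2)^2}{4}G_1-\frac{(d-2)(7d+10)}{12}E_4+(d^2-4)AS+\frac{(d-2)^2}{3}A^3,\label{Q1}\\
\Sigma&=\frac{d-6}{2(d-2)}H+\frac{G_0+G_1}{2}+\frac{E_4}{4}+\frac{d-3}{d-2}\left(2G_3-4G_2+\frac23E_3\right)-\frac d3AS .\label{Sigma}
\end{align}
These formulas hold for an arbitrary potential and are exact in $d$.

We now renormalize \eqref{bare} for the model \eqref{quartic} in the $\overline{\rm MS}$ scheme. Apart from $g$, all additional renormalized couplings are set to zero at the scale $\mu$. The flat-space insertion of $g$ is regarded as a part of $V_0$. Four kinds of counterterms have to be considered.

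Firstly, there are the counterterms of the flat theory. At this order they only shift the mass in \eqref{twoloop}, and so give zero. Purely gravitational counterterms add polynomials in $k$ to the correlator in \eqref{master} and also give zero.

Secondly, $T_{\mu\nu}$ is made finite by the usual non-minimal counterterm $F(\phi)R$, with $F=-V''(\phi)/(12\e\cdot16\pi^2)$ at one loop. It first contributes at three loops, because $\langle T_{\mu\nu}\chi\rangle$ has no tree-level term. Its two-loop part is not needed for the same reason.

Thirdly, one-loop subdiagrams containing the graviton can require only the operators $U'^2$, $U'\Box\phi$, $(\Box\phi)^2$ and $U''(\pd\phi)^2$. The field equation $\Box\phi=U'$ may be used in a first-order insertion into $W$, and it reduces each of them to $\pm U'^2$. A non-zero total coefficient would produce a two-loop pole proportional to $M^4L/\e$. By \eqref{twoloop} there is nothing to cancel such a pole, so the coefficient is zero.

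Finally, two-loop subdiagrams containing the graviton require local counterterms, which enter through their one-loop expectation values. These counterterms do not contain $U$ without derivatives, since a constant in $T_{\mu\nu}$ drops out of the connected correlator. Their expectation values follow from $\langle\chi^2\rangle=A$ and $\langle(\pd\chi)^2\rangle=-A$ at unit mass, with no factors of $d$. By dimension and loop counting they add $z_4A$ to $X_4$ and $z_3A$ to $X_3$, where $z_3$ and $z_4$ are sums of a double and a simple pole.

Extract the factor $\Gamma(1+\e)/(4\pi)^{2-\e}$ from each loop. Each $X_i$ is then replaced by
\begin{align}\label{sum}
e^{-3\e L}X_i+e^{-2\e L}Y_i+e^{-\e L}Z_i ,
\end{align}
where, as shown in Appendix~\ref{diagrams},
\begin{align}\label{YZ}
Y_4=\frac{d\,A^2}{6(d-2)\e},\quad Y_3=-\frac{1}{12\e}\left[A^2+\frac{d+2}{d-2}S\right],\quad Z_4=z_4A,\quad Z_3=\left[z_3+\frac{d-1}{36(d-2)\e^2}\right]A .
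\end{align}
Let a superscript $(n)$ denote the coefficient of $\e^{-n}$. The poles of \eqref{sum} are independent of $L$ if and only if
\begin{align}\label{local}
Y_i^{(3)}=-3X_i^{(3)},\qquad Z_i^{(3)}=3X_i^{(3)},\qquad 3X_i^{(2)}+2Y_i^{(2)}+Z_i^{(2)}=0 .
\end{align}
The first condition contains no free parameter, and it is satisfied for both structures. The other two give
\begin{align}\label{z}
z_4=\frac1{3\e^2}-\frac{4}{3\e},\qquad z_3=\frac1{4\e^2}-\frac{71}{24\e}.
\end{align}
The remaining poles multiply polynomials of degree six in $\varphi$ and are removed by the three-loop counterterm. With the expansions of Appendix~\ref{integrals}, the renormalized three-loop correction is
\begin{align}\label{main}
\boxed{\;V_1=-\frac{\kappa^2\lambda M^4}{8\,(16\pi^2)^3}\Big[M^2f_4(L)+\lambda\varphi^2f_3(L)\Big],\qquad M^2=m^2+\frac\lambda2\varphi^2,\;}
\end{align}
where
\begin{align}
f_4&=\frac19L^3-\frac{11}{6}L^2+\frac{41}{6}L-\frac{275}{36}+\frac{28}{9}\zeta_3,\\
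f_3&=\frac7{72}L^3-\frac{139}{36}L^2+\left(\frac{9527}{432}+3\zeta_3-\frac\sigma4\right)L-\frac{274895}{7776}+\frac{341}{36}\zeta_3+\frac{11}{12}\sigma-\omega-\frac{H_0}{2}.
\end{align}
The constants $\sigma$, $\omega$ and $H_0$ are defined in \eqref{constants}. Numerically,
\begin{align}
f_4\simeq0.111L^3-1.833L^2+6.833L-3.899,\qquad f_3\simeq0.097L^3-3.861L^2+24.780L-10.578 .
\end{align}

We turn to the summation of the leading logarithms. The function $W(J)$ does not depend on $\mu$, and at the scale $M$ its loop corrections contain no large logarithms. It therefore suffices to evolve the couplings to that scale with the one-loop equations and to use the tree approximation there. The evolution parameter at that scale is $t=L/32\pi^2$.

The scalar loop gives $\pd_t(U+FR)=\frac12(U''-R/6)^2$, up to curvature-squared terms that do not contribute. We showed above that graviton loops add no one-loop divergence on shell at order $\kappa^2$. Graviton exchange converts a small term $FR$ into the contact interaction $\frac14\kappa^2F[(\pd\phi)^2+4U]$, as explained in~\cite{HR}. The term generated by the flow has $F\propto-U''/6$, and the field equation turns $U''(\pd\phi)^2$ into $-U'^2$. Writing the running potential as $U+\delta U$, with $\delta U$ of order $\kappa^2$, we obtain
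\begin{align}\label{RG}
\pd_tU=\frac12U''^2,\qquad \pd_t\,\delta U=U''\,\delta U''+s,\qquad s=\frac{\kappa^2}{24}\left(U'^2-4UU''\right).
\end{align}
The one-loop divergences of scalar-tensor gravity are known~\cite{BKK}, and we claim no novelty for \eqref{RG} itself.

The first equation is solved by $U=\Lambda_t-J\phi+\frac12m_t^2\phi^2+\frac1{24}\lambda_t\phi^4$, with
\begin{align}
\lambda_t=\lambda\Theta^3,\qquad m_t^2=m^2\Theta,\qquad \pd_t\Lambda_t=\frac12m_t^4,\qquad \Theta=(1-3\lambda t)^{-1/3}.
\end{align}
The required correction is $\delta U$ at the point $\phi=\varphi$ where $U=U'=0$, with the initial value $\delta U=g\phi^6/6!$.

Put $a=m_t^2/\lambda_t$ and $b=\varphi^2+2a$. The homogeneous equation for $\delta U$ carries a monomial $\phi^n$ given at $t'$ into a polynomial $\psi_n$ at $t$. In terms of $\theta=(\lambda_t/\lambda_{t'})^{1/3}$ this polynomial obeys $(\theta\pd_\theta-2a\pd_a)\psi_n=\frac b2\pd_\varphi^2\psi_n$, with $\psi_n=\varphi^n$ at $\theta=1$. Substitution verifies that $\psi_0=1$, $\psi_1=\varphi$ and
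\begin{align}
\begin{aligned}
\psi_2&=(\varphi^2-2a)\theta+2a\theta^2,\qquad\qquad \psi_3=\varphi(\varphi^2+6a)\theta^3-6a\varphi\theta^2,\\
\psi_4&=b^2\theta^6-4a(\varphi^2-2a)\theta^3-12a^2\theta^4,\\
\psi_6&=b^2\left(\varphi^2+\tfrac27a\right)\theta^{15}-\tfrac{30}{7}ab^2\theta^8+12a^2(\varphi^2-2a)\theta^5+40a^3\theta^6 .
\end{aligned}
\end{align}
The source at $t'$ is
\begin{align}
\frac{24s}{\kappa^2}=J^2+2Jm_{t'}^2\phi+\frac53J\lambda_{t'}\phi^3-2\Lambda_{t'}(2m_{t'}^2+\lambda_{t'}\phi^2)-m_{t'}^4\phi^2-\frac56m_{t'}^2\lambda_{t'}\phi^4-\frac{\lambda_{t'}^2}{18}\phi^6 .
\end{align}
Here $\lambda_{t'}=\lambda_t\theta^{-3}$ and $m_{t'}^2=\lambda_ta/\theta$. The conditions $U=U'=0$ at $t$ give $J=\lambda_t\varphi(\varphi^2+6a)/6$ and $\Lambda_{t'}=\lambda_t(b^2/8-a^2\theta/2)$. After the replacement $\phi^n\to\psi_n$ the right-hand side becomes
\begin{align}
\lambda_t^2b^2\left\{\varphi^2\left[\frac{11}{36}-\frac{\theta^9}{18}-\frac1{4\theta^2}\right]+a\left[\frac{22}{9}-\frac{\theta^9}{63}-\frac{25\theta^2}{42}-\frac{7}{3\theta}+\frac1{2\theta^2}\right]\right\}.
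\end{align}
It remains to integrate over $t'$, that is, with the measure $\theta^2d\theta/\lambda_t$ from $1$ to $\Theta$. With $M_t^2=m_t^2+\lambda_t\varphi^2/2$, the sum of the leading logarithms of all loop orders is
\begin{align}\label{LL}
\boxed{\;\delta U=\frac{g}{6!}\,\psi_6\Big|_{\theta=\Theta}-\frac{\kappa^2M_t^4}{\lambda_t}\left[\frac{\varphi^2}{1296}\,P_1(\Theta)+\frac{m_t^2}{4536\,\lambda_t}\,P_2(\Theta)\right],\;}
\end{align}
where
\begin{align}
P_1=\Theta^{12}-22\Theta^3+54\Theta-33,\qquad P_2=\Theta^{12}+90\Theta^5-616\Theta^3+882\Theta^2-378\Theta+21 .
\end{align}
Both polynomials have a triple zero: $P_1\simeq198(\Theta-1)^3$ and $P_2\simeq504(\Theta-1)^3$. The gravitational part of \eqref{LL} therefore starts with
\begin{align}
-\frac{\kappa^2\lambda M^4L^3}{8\,(16\pi^2)^3}\left(\frac{m^2}{9}+\frac{11}{72}\lambda\varphi^2\right).
\end{align}
This is the $L^3$ term of \eqref{main}. Since no three-loop integral was used in \eqref{LL}, the agreement is an independent check of both results.

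Let us now examine the strong field region, where $\lambda\varphi^2\gg m^2$ and $\Theta\ge1$. There the resummed potential is
\begin{align}\label{strong}
V_{\rm eff}=\frac{\lambda\Theta^3}{4!}\varphi^4+\frac{\varphi^6}{6!}\Big[(g-g_*)\,\Theta^{15}+g_*\,\Theta^3\left(22\Theta^3-54\Theta+33\right)\Big],\qquad g_*=\frac{5}{36}\,\kappa^2\lambda .
\end{align}
The last polynomial equals $1+12y+66y^2+22y^3$ with $y=\Theta-1$, and $\Theta$ grows with $\varphi$. If $g\ge g_*$, the potential is thus positive and increasing all the way to the Landau pole. If $g<g_*$, the $\Theta^{15}$ term eventually dominates, and \eqref{strong} formally turns negative before the pole.

For $0\le g<g_*$ this formal instability is remote. The negative part of \eqref{strong} is at most a fraction $\kappa^2\varphi^2P_1/216$ of the quartic term. Put $r=\lambda_t/\lambda=\Theta^3$. Then $d^3P_1/dr^3=24r+20r^{-8/3}\le44r$, so $P_1\le\frac{22}{3}r(r-1)^3$. Using $\lambda_t\varphi^2=2M_t^2$ and $r-1=3\lambda_tt$, we find
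\begin{align}\label{bound}
\frac{\kappa^2\varphi^2P_1}{216}\le\frac{11}{54}\,\kappa^2M_t^2\,\frac{L}{32\pi^2}\,r(r-1)^2 .
\end{align}
For example, the fraction is below $0.13$ whenever $\kappa M_t\le1$, $r\le2$ and $L\le100$.

The summation is controlled in the limit of small $\lambda$ at fixed $\lambda L$. The subleading coefficients in \eqref{main} are large, so at moderate $L$ that formula should be used instead. As an illustration, take the parameters $\lambda=10^{-3}$ and $\kappa m=10^{-6}$ of~\cite{ALN}, with $\mu=m$ and a field as large as $\kappa M=1$. The gauge-dependent one-loop logarithm is then about $0.12$ of the classical potential in magnitude. The gauge-independent correction \eqref{main} is about $1.3\times10^{-10}$ of it.

\section{Discussion and conclusions}\label{discussion}

We evaluated the gauge-independent effective potential \eqref{definition} of the model \eqref{model} at first post-Minkowskian order. Gravitons first contribute at three loops. That contribution is given by \eqref{bare} for any potential and by \eqref{main} for the quartic model. Formula \eqref{LL} sums the leading logarithms of all orders.

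These results change the conclusion of~\cite{ALN} on stability. The one-loop term found there has a gauge-dependent sign and is absent from the invariant potential. At leading logarithmic accuracy, the strong field behaviour is decided by the sign of $g-5\kappa^2\lambda/36$. Even for $g=0$, the bound \eqref{bound} excludes an instability in the sub-Planckian, weakly coupled range stated there.

The results have three limitations. Firstly, terms of order $\kappa^4$ also begin at three loops, and we have not computed them. Secondly, away from its stationary points $V_{\rm eff}$ depends on the choice of the renormalized scalar operator, as any effective potential does. Finite couplings of order $\kappa^2$ other than $g$ would add further flat-space insertions. Thirdly, $V_{\rm eff}$ is the zero-curvature part of the effective action. An application to inflation also needs the curvature-dependent terms, such as $RM^2L$, which are present already at one loop.

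\appendix

\section{Calculation of the diagrams}\label{diagrams}

We set $M=1$, $K=k^2$ and $D_i=p_i^2+1$. The part of $T_{\mu\nu}$ quadratic in $\chi$ is $\frac12\tau_{\mu\nu}\chi\chi$, where for incoming momenta with $k=p_1+p_2$
\begin{align}
\tau_{\mu\nu}=-p_{1\mu}p_{2\nu}-p_{1\nu}p_{2\mu}+\delta_{\mu\nu}(p_1\!\cdot p_2-1),\qquad \operatorname{tr}\tau=\frac{d-2}{2}(K-D_1-D_2)-2 .
\end{align}
The interaction part is $-\delta_{\mu\nu}(V_3\chi^3/6+V_4\chi^4/24)$. The contractions with the graviton propagator are $\delta P\tau=-2\operatorname{tr}\tau/(d-2)$, $\delta P\delta=-2d/(d-2)$ and
\begin{align}\label{tPt}
\tau(p_1,p_2)P\tau(p_3,p_4)=2(p_1\!\cdot p_3)(p_2\!\cdot p_4)+2(p_1\!\cdot p_4)(p_2\!\cdot p_3)-2(p_1\!\cdot p_2-1)(p_3\!\cdot p_4-1)-\frac4{d-2}.
\end{align}
For $p_3=-p_1$ and $p_4=-p_2$ this becomes
\begin{align}\label{forward}
c+2K-4D_1+(\text{terms with a factor }D_2),\qquad c=\frac{4(d-3)}{d-2}.
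\end{align}

In the two-loop diagram, a factor $D_1$ or $D_2$ in the numerator leaves a scaleless integral. The diagram has symmetry factor $1/2$ and contributes $\frac12(cI+2A^2)$ to the integral in \eqref{master}. This is \eqref{twoloop}.

At three loops there is either one vertex $V_4$ or two vertices $V_3$. Self-contractions of the vertices may be dropped. Those of the cubic vertex cancel against the linear term $U'\chi$, because $\langle\chi\rangle=0$. Those of the quartic vertex shift the mass in the vanishing two-loop diagram. Two families of diagrams remain.

In the first family, each end of the graviton line is attached to its own scalar bubble. The identity $k_\mu\tau_{\mu\nu}=-D_1p_{2\nu}-D_2p_{1\nu}$ shows that the bubble is transverse:
\begin{align}
\int_{p_1}\frac{\tau_{\mu\nu}}{D_1D_2}=\left(\delta_{\mu\nu}-\frac{k_\mu k_\nu}{K}\right)\frac{\Pi}{d-1},\qquad \Pi=\left(\frac{d-2}{2}K-2\right)B(k)-(d-2)A .
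\end{align}
Two bubbles contracted with $P$ give $-\Pi^2/[(d-1)(d-2)]$. They are joined either by a quartic vertex, with weight $-V_4/4$, or by two cubic vertices and a propagator, with weight $V_3^2/[4(K+1)]$. The sum is
\begin{align}\label{chain}
N\int_k\frac{\Pi^2}{K}\left(V_4-\frac{V_3^2}{K+1}\right)=N\left[V_4Q_0+V_3^2(Q_1-Q_0)\right],\qquad Q_0=\int_k\frac{\Pi^2}{K},\quad Q_1=\int_k\frac{\Pi^2}{K+1}.
\end{align}
We have $\int_kB=A^2$. The symmetry of the four lines of $E_4$ gives $\int_kKB^2=\frac43(A^3-E_4)$. Expanding $\Pi^2$ then yields \eqref{Q0} and \eqref{Q1}.

The second family consists of the four ways to attach the graviton to the sunset diagram, all proportional to $V_3^2$. If both ends lie on the same line, we use \eqref{forward} and the scaling relation $\int_pB/(p^2+1)^2=-(d-3)S/3$:
\begin{align}
\Sigma_a=\frac12\int_{p_1,p_2}\frac{(c+2K-4D_1)B(p_1)}{KD_1^2D_2}=\frac c2G_3-\frac{d-3}{3}AS-2G_2 .
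\end{align}
If the ends lie on different lines, the diagram is a tetrahedron with weight $1/2$ and denominator $KD_1\cdots D_5$, where $p_5=p_1+p_3$. In terms of these denominators the numerator \eqref{tPt} is
\begin{align}
(D_5+1)(D_5+1+K-D_1-D_2-D_3-D_4)+D_1D_2+D_3D_4-\frac4{d-2}.
\end{align}
For $i\le4$, the numerators $1$, $D_5$, $K$, $D_i$ and $KD_5$ give $H$, $G_0$, $G_1$, $G_2$ and $E_4$, respectively. Each of $D_iD_5$, $D_1D_2$ and $D_3D_4$ gives $AI$. For $D_5^2$, write $p_1=k/2+l$ and $p_3=-k/2+l'$. The term $l\cdot l'$ integrates to zero, and $l^2=(D_1+D_2)/2-1-K/4$, which gives $2AI-G_0-E_4/2$. The $AI$ terms cancel in the sum:
\begin{align}
\Sigma_b=\frac12\left[\frac{d-6}{d-2}H+G_0+G_1+\frac{E_4}{2}-4G_2\right].
\end{align}
If one end, or both ends, lie on a cubic vertex, we obtain respectively
\begin{align}
\Sigma_c=-\frac{2}{d-2}\int_{p_1,p_2}\frac{\operatorname{tr}\tau\;B(p_1)}{KD_1D_2}=E_3-AS+\frac{4G_2}{d-2},\qquad \Sigma_d=-\frac{d}{3(d-2)}E_3 .
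\end{align}
The sum $\Sigma_a+\Sigma_b+\Sigma_c+\Sigma_d$ is \eqref{Sigma}.

The reduction can be tested in $d=1$. There the only component of $T_{\mu\nu}$ is the conserved energy, so its connected correlator is a contact term and \eqref{master} must vanish. With the position-space propagators $e^{-|x|}/2$ and $-|x|/2$, all integrals are elementary:
\begin{align}
\begin{gathered}
A=\tfrac12,\quad S=\tfrac1{12},\quad E_4=\tfrac1{32},\quad E_3=-\tfrac1{72},\quad G_0=-\tfrac3{128},\\
G_1=\tfrac5{288},\quad G_2=-\tfrac7{432},\quad G_3=-\tfrac5{324},\quad H=-\tfrac{167}{10368}.
\end{gathered}
\end{align}
Substitution gives $\Sigma=Q_0=Q_1=0$. Since $\Pi$ vanishes identically at $d=1$, the chain \eqref{chain} also vanishes despite the pole of $N$.

The counterterm $FR$ adds $-2(K\delta_{\mu\nu}-k_\mu k_\nu)F$ to $T_{\mu\nu}$. In the normalization of \eqref{sum}, this replaces $\Pi$ in \eqref{chain} by $\Pi-(d-1)K/(3\e)$ and so cancels its pole. We have
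\begin{align}
\int_k\Pi=-dA^2,\qquad \int_k\frac{\Pi}{K+1}=-\frac{(d-2)A^2+(d+2)S}{2},\qquad\int_k\frac{K}{K+1}=-A .
\end{align}
The terms linear and quadratic in the counterterm then give $Y_3$, $Y_4$ and the second term of $Z_3$ in \eqref{YZ}.

\section{Vacuum integrals}\label{integrals}

We extract $\Gamma(1+\e)/(4\pi)^{2-\e}$ from each loop, so that $A=-1/[\e(1-\e)]$. Define $\mathrm{Ls}_3(\vartheta)=-\int_0^\vartheta\ln^2(2\sin\frac x2)\,dx$ and, with $\mathrm{Cl}_2$ the Clausen function,
\begin{align}\label{constants}
\begin{aligned}
\sigma&=2\sqrt3\,\mathrm{Cl}_2(\pi/3)\simeq3.515861,\\
\omega&=\tfrac{\sqrt3}{6}\pi^3+3\sqrt3\,\mathrm{Ls}_3(2\pi/3)-\sigma\ln3\simeq-6.056364,\\
H_0&=6\zeta_3-\tfrac{469}{27}\zeta_4+\tfrac83\mathrm{Cl}_2^2(\pi/3)-16\sum_{j>n>0}\frac{(-1)^j\cos(2\pi n/3)}{j^3n}\simeq-8.216860 .
\end{aligned}
\end{align}
The constant $H_0$ is usually called $D_5$. The first five rows of the following table are known~\cite{Broadhurst,MATAD,SV}, and the last three are derived below.
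\begin{align*}
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccc}
&\e^{-3}&\e^{-2}&\e^{-1}&\e^0&\e^1\\\hline
S&0&-\frac32&-\frac92&\sigma-\frac{21}2&3\sigma+\omega-\frac{45}2\\
E_4&2&\frac{23}3&\frac{35}2&\frac{275}{12}&\frac{112}3\zeta_3-\frac{189}8\\
E_3&1&\frac{15}4&\frac{65}8&\frac32\sigma+\frac{135}{16}&\frac{45}4\sigma+\frac92\omega-\frac{763}{32}\\
G_1&-1&-\frac{17}3&2\sigma-\frac{67}3&10\sigma+2\omega+6\zeta_3-\frac{229}3&\\
H&0&0&2\zeta_3&H_0&\\\hline
G_0&-\frac23&-4&-\frac{50}3&\frac{56}3\zeta_3-60&\\
G_2&-\frac56&-\frac{14}3&\sigma-\frac{109}6&6\sigma+\omega-\frac{184}3&\\
G_3&\frac13&\frac23&\frac{2-\sigma}3&-\sigma-\frac43\omega-\frac23&
\end{array}
\end{align*}

We use integration by parts~\cite{CT}. With $x=p^2$, the one-loop functions obey
\begin{align}
\rho\equiv xB'-\frac{d-4}{2}B=-\frac{2(d-3)B+(d-2)A}{x+4},\qquad xC'-\frac{d-4}{2}C=-\frac{2(d-3)C+(d-2)A}{2(x+1)} .
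\end{align}
The identity $\int_p(d/2+x\pd_x)f=0$, applied to $f=B^2$ and $f=BC$, gives
\begin{align}
\int_p\rho B=-\frac{3d-8}{4}E_4,\qquad\int_p\rho C=-\frac{3d-8}{2}E_3+(d-3)G_2+\frac{d-2}{2}AS .
\end{align}
Next we apply it to $f=(x+4)B^2/x$ and $f=BC/(x+1)$. We also use the triangle rule for the massless line of $H$. Since a bubble with one squared propagator equals $\rho/2$, this rule reads $(d-4)H=\int_p\rho\,(B-C)/(x+1)$. After partial fractioning of $1/[(x+1)(x+4)]$, the three identities become
\begin{align}
(d-4)G_0&=(d-2)AI-\frac{3d-8}{4}E_4,\\
(d-4)\left[\frac{G_2}{2}-G_3+\frac{d-2}{6}AS\right]&=\Delta,\qquad\qquad\Delta\equiv\frac{d-2}{3}AI-\frac{3d-8}{6}E_3,\\
(d-4)H&=(d-3)\left(G_2-\frac23G_1\right)-\frac{d-2}{6}AS+\frac{3d-8}{12}E_4+\Delta .
\end{align}
They determine $G_0$, $G_2$ and $G_3$.

Substituting the table into \eqref{bare} and \eqref{YZ}, with $z_i$ from \eqref{z}, we find
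\begin{align*}
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccc}
&\e^{-3}&\e^{-2}&\e^{-1}&\e^0\\\hline
X_4&-\frac19&-\frac89&-\frac{65}{18}&\frac{28}9\zeta_3-\frac{395}{36}\\
Y_4&\frac13&\frac56&\frac32&\frac73\\
Z_4&-\frac13&1&1&1\\\hline
X_3&-\frac7{72}&-\frac{365}{216}&\frac\sigma4-\zeta_3-\frac{13583}{1296}&\frac{341}{36}\zeta_3+\frac{11}6\sigma-\frac34\omega-\frac12H_0-\frac{357839}{7776}\\
Y_3&\frac7{24}&\frac{29}{24}&\frac{27}8-\frac\sigma4&\frac{193}{24}-\frac{11}{12}\sigma-\frac14\omega\\
Z_3&-\frac7{24}&\frac{191}{72}&\frac{95}{36}&\frac{21}8
\end{array}
\end{align*}
These coefficients satisfy \eqref{local}, and the finite part of \eqref{sum} is $f_i(L)$.

\end{document}
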